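\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times,fullpage,enumerate}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newcommand{\Test}{\ensuremath{\texttt{TestCP}}}
\newcommand{\Smooth}{\ensuremath{\texttt{Smooth}}}
\newcommand{\Advance}{\ensuremath{\texttt{Advance}}}
\newcommand{\Collide}{\ensuremath{\texttt{Collide}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\begin{document}
\title{Testing Clustered Planarity in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A clustered graph is a graph whose vertices are grouped into nested clusters. The clustered planarity problem asks whether the graph has a plane drawing in which the clusters are enclosed by disjoint simple closed curves, none of which is crossed twice by the same edge. We give a deterministic $\tilde O(n)$ algorithm for this problem, where $n$ is the total number of vertices, edges and clusters. The best previous bound is $O(n+d\Delta)$, where $d$ counts the crossings between edges and cluster boundaries and $\Delta$ is the largest number of crossings on one boundary. That bound is cubic in the worst case, and $d$ alone can be quadratic.
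\end{abstract}

\section{Introduction}

An instance of the \emph{clustered planarity problem} consists of a graph $G$ and a rooted tree $T$ whose leaves are the vertices of $G$. The leaves below an internal node of $T$ form a \emph{cluster}. The pair $(G,T)$ is \emph{c-planar} if $G$ has a plane drawing in which each cluster is enclosed by a simple closed curve, so that the curves are disjoint and nested as in $T$, each curve encloses exactly the vertices of its cluster, and no edge crosses a curve more than once. We show that c-planarity can be decided in $O(n\log^9 n)$ time, where $n=|V(G)|+|E(G)|+|V(T)|$. The clusters may be disconnected and may be nested to any depth.

\paragraph{Background.}
The problem goes back to Lengauer \cite{Len} and to Feng, Cohen and Eades \cite{FCE}. When every cluster induces a connected subgraph, it can be solved in linear time \cite{CDFPP,Dah}. The general case was open for thirty years, until Fulek and T\'oth \cite{FT} gave a polynomial algorithm that uses an idea of Carmesin \cite{Car}. Bl\"asius, Fink and Rutter \cite{BFR} reduced the problem to \emph{synchronized planarity} and obtained a running time of $O((n+d)^2)$, where $d$ is the number of crossings between edges and cluster boundaries. The best previous bound, due to Fink and Rutter \cite{FR}, is $O(n+d\Delta)$, where $\Delta$ is the largest number of edges that cross one boundary.

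These algorithms write down every crossing, and there can be quadratically many. For example, take edges $u_1v_1,\dots,u_kv_k$ and clusters $\{u_1,\dots,u_j\}$ for $j\le k$. Then $n=\Theta(k)$, $d=\Theta(k^2)$ and $\Delta=k$. Thus no algorithm that builds the synchronized planarity instance explicitly is subquadratic, however quickly it solves that instance.

\paragraph{Our contributions.}
To our knowledge, ours is the first subquadratic algorithm for general clustered planarity. Its plan comes from the compatibility test of Deng and Fern\'andez-Baca for phylogenies with nested taxa \cite{DF}. There, too, the earlier algorithm paid for an explicit structure whose size could be quadratic. They work instead with the \emph{display graph} \cite{BL}, obtained by gluing trees at their common labels. When a component breaks up, its heavier piece inherits the stored data and only the lighter piece is scanned, a weighted form of a technique of Even and Shiloach \cite{ES}.

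We use both ingredients. We express c-planarity through small forests, called gates, that constrain cyclic orders. Two gates that constrain the same order are resolved by decomposing their display graph. The heaviest part of a gate is never listed, and a weight argument bounds the total size of the lighter parts. One kind of step, in which two gates of constant weight pass each other, releases no weight and may occur quadratically often. We perform these steps in bulk by merging paths in a dynamic forest.

Several other ideas are borrowed. The local reduction step combines operations from \cite{BFR}, which build on PQ-trees \cite{BoL}, and our view of it as a rewriting rule follows Lafont's interaction nets \cite{Laf}. The analysis of path merging comes from \cite{FaT,GKSTW}. Long edges are also handled without subdivision in the level planarity test of \cite{JLM}.

\paragraph{Contents.}
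Section \ref{sec:prelims} defines networks and gates. Section \ref{sec:display} studies the display graph of two gates. Section \ref{sec:test} describes the algorithm, \Test, and proves it correct. Section \ref{sec:impl} gives the data structures and the time bound. Section \ref{sec:disc} lists some remaining questions.

\section{Preliminaries}\label{sec:prelims}

Graphs have no loops, but may have parallel edges. Logarithms are to base $2$. A \emph{rotation system} gives each vertex a cyclic order of its edges, called its \emph{rotation}. It is \emph{planar} if some plane drawing realizes it. Two disjoint subsets of a cyclically ordered set \emph{cross} if two elements of one alternate with two elements of the other. A \emph{block} is a maximal connected subgraph without a cut vertex of its own.

We use two standard facts \cite{DT,GM,HT}.
\begin{enumerate}[(F1)]
\item A rotation system is planar if and only if its restriction to each block is planar and no two blocks cross in the rotation of a vertex.
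\item A block with at least three edges decomposes, in linear time, into a tree of \emph{triconnected components} glued along virtual edges. Each component is a cycle, a \emph{bond} (two \emph{poles} joined by at least three edges), or \emph{rigid} (simple and $3$-connected). The planar rotation systems of the block arise by choosing one for each component independently and gluing them. For a bond, the choices are the pairs of opposite rotations. For a rigid component, there are two choices, which are mirror images.
\end{enumerate}

\begin{lemma}[Bl\"asius et al.\ \cite{BFR}]\label{lm:curve}
Every planar rotation system of a bipartite graph is realized by a drawing in which a simple closed curve separates the two vertex classes and crosses every edge exactly once.
\end{lemma}

\paragraph{Skeletons.}
The \emph{skeleton} $K_\mu$ of an internal node $\mu$ of $T$ has one vertex for each neighbor of $\mu$ in $T$. It has an edge $\nu\nu'$ for each edge of $G$ whose ends are joined in $T$ by a path through $\nu,\mu,\nu'$. If $\mu$ and $\nu$ are adjacent internal nodes, then vertex $\nu$ of $K_\mu$ and vertex $\mu$ of $K_\nu$ are \emph{twins}. Their edges correspond to the same edges of $G$.

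\begin{lemma}[Bl\"asius and Rutter \cite{BR}; see also \cite{BFR}]\label{lm:cd}
$(G,T)$ is c-planar if and only if the skeletons have planar rotation systems in which twins have opposite rotations.
\end{lemma}

\paragraph{Networks.}
A \emph{network} consists of pieces, stubs, wires and equations. The \emph{pieces} are disjoint graphs. A \emph{stub} is a set of at most three elements. A \emph{port} is a stub or a vertex of a piece; the elements of a vertex are its edges. The \emph{wires} match all the ports in pairs, each wire with a bijection between the elements of its two ports. The \emph{size} of a wire is the number of elements of either port. The two cyclic orders of a stub with three elements are encoded by a Boolean variable. An \emph{equation} prescribes the sum modulo $2$ of two variables, which may be stub variables or auxiliary ones.

A network is \emph{satisfiable} if we can give a cyclic order to each port and a value to each auxiliary variable so that every piece is planar, the ports of every wire have opposite orders, and all equations hold. This is a variant of synchronized planarity.

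In the \emph{network of $(G,T)$}, the skeletons are pieces and twins are wired together. A skeleton vertex that is a leaf of $T$ may have any rotation, so we wire it to the center of a new star whose leaves are wired to stubs. By Lemma \ref{lm:cd}, this network is satisfiable if and only if $(G,T)$ is c-planar. Its wires have size at most $n$.

\paragraph{Gates and seams.}
A \emph{gate} is a piece with one \emph{input} vertex and at least two \emph{output} vertices. The set $A$ of edges at the input has at least four elements. It is partitioned into nonempty \emph{parts}, according to the output at which the edges end. There are two kinds of gates.
\begin{itemize}
\item A \emph{cut} has no other edges.
\item A \emph{merge} has exactly two parts, each of size at least two, and one more edge, the \emph{link}, which joins the two outputs.
\end{itemize}
A gate is planar exactly when its parts do not cross in the rotation $\sigma$ of the input and each output has the reverse of the order derived from $\sigma$ for its part. That order is obtained by deleting the other parts in the case of a cut, and by shrinking the other part to the link in the case of a merge. Every output has smaller degree than the input.

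A \emph{seam} is a piece with two vertices. It merely relays an order, so we regard a sequence of wires and seams as a single wire. A closed sequence of this kind is a \emph{ring}. Following a ring once defines a permutation, which must preserve a cyclic order, and hence be a power of its successor map. This gives the following test, also used in \cite{BFR,FT}.

\begin{observation}\label{obs:ring}
A ring is satisfiable if and only if all cycles of its permutation have the same length.
\end{observation}

\paragraph{Mass and lines.}
One output of each gate is designated as its \emph{main} output, and the others are \emph{side} outputs. We also allow \emph{closed} cuts, which have only side outputs. An edge from the input to a side output is \emph{light}, and the \emph{mass} of a gate is its number of light edges. The parts of a cut that go to side outputs are its \emph{caps}. A merge of mass $2$ is \emph{binary}. A gate is \emph{normal} if its main output has maximum degree among its outputs. These designations do not affect satisfiability.

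A \emph{line} is a maximal sequence of wires in which consecutive wires meet a common gate, one at its input and one at its main output. A line is a path or a cycle. A \emph{tower} is a sequence of gates in which the main output of each is wired to the input of the next. Its \emph{bottom wire} is the wire at its last main output. Wire sizes decrease along a tower, and each gate decreases the size by at least half its mass.

\section{The Display Graph}\label{sec:display}

\paragraph{Expanding a piece.}
We first show how to replace a planar graph $K$, occurring as a piece, by gates. Let $D$ be a block with at least three edges at a vertex $v$. The triconnected components of $D$ that contain $v$ form a tree. Attach the edges of $D$ at $v$ to this tree as leaves, and suppress the nodes of degree two, which are the cycles. Replace each rigid node by a plane tree with internal degree three that yields the same cyclic order, in a fixed embedding of that rigid component. Root the resulting tree $S(v,D)$ at an internal node.

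We attach to the wire of $v$, in place of $v$, the following \emph{image at $v$}.
\begin{itemize}
\item If $v$ lies in several blocks, the image begins with a cut whose parts are the edge sets of the blocks at $v$. If such a vertex has degree at most three, the entire image is a stub instead.
\item The wire of a block with at most two edges at $v$ ends in a stub.
\item The wire of any other block $D$ enters a tower with one merge for each non-root internal node of $S(v,D)$, children before parents. The light edges of the merge stand for the children of the node, and its link stands for the edge to the parent. The wire at the side output represents the node. The bottom wire, or the wire of $D$ itself if the tower is empty, represents the root.
\end{itemize}
Finally, for each bond, we join the two wires that represent it at its poles into one \emph{bond wire}. The wires of the nodes that came from a rigid component end in stubs. Equations tie all these stubs to one new variable, which says whether the component is mirrored. We call the whole operation \emph{expanding} $K$.

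\begin{lemma}\label{lm:expand}
Expanding a piece preserves satisfiability. No wire in the image at $v$ has size greater than the degree of $v$.
\end{lemma}
\begin{proof}
The cuts express (F1). The tower for $S(v,D)$ says that the rotation of $v$ in $D$ is glued from the orders at the nodes of $S(v,D)$. The bond wires and the equations allow exactly the choices in (F2). The size bound holds because outputs are smaller than inputs.
\end{proof}

We expand the skeletons and stars at the outset. From then on, all pieces are gates or seams.

\paragraph{Exchanges.}
A \emph{peak} is a wire that joins the inputs of two gates $\alpha$ and $\beta$. A gate without its input vertex is a forest with a dangling edge for each element of the peak. The \emph{display graph} $H$ of $\alpha$ and $\beta$ is obtained by identifying corresponding dangling edges of the two forests. Thus its vertices are the outputs of the gates, and its edges are the elements of the peak and the links. To \emph{exchange} $\alpha$ and $\beta$, we replace both gates and the peak by $H$, and then expand $H$. If $H$ is not a planar graph, we reject.

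\begin{lemma}\label{lm:exchange}
An exchange preserves satisfiability, and rejects only unsatisfiable networks.
\end{lemma}
\begin{proof}
Suppose both gates are drawn with opposite rotations at their inputs. Remove a small disk around each input and glue along the boundaries. This gives a drawing of $H$ with the same rotations at the outputs.

Conversely, take a planar rotation system of $H$. Contracting the links gives a bipartite graph. Take the curve of Lemma \ref{lm:curve} and restore the links away from it. Shrinking one side of the curve to a point gives a drawing of $\alpha$, and shrinking the other gives a drawing of $\beta$. The inputs receive opposite rotations, and the outputs keep theirs. Now apply Lemma \ref{lm:expand}.
\end{proof}

Write $a_0,a_1,\dots$ for the outputs of $\alpha$ and $b_0,b_1,\dots$ for those of $\beta$, where $a_0$ and $b_0$ are main. If $i=0$ or $j=0$, the set of edges between $a_i$ and $b_j$ is a \emph{bundle}. The bundle between $a_0$ and $b_0$ is \emph{passive}. The remaining elements of the peak are light in both gates, and form the \emph{overlap}. Each side output meets at most one nonempty bundle.

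In a tree $S(v,D)$, all edges of a bundle are adjacent to the same node, because two or more parallel edges lie in one bond. We fix the choices in the expansion as follows. The \emph{preferred} bundle of a main output is the passive bundle, and that of a side output is its only bundle. The block that contains it is the main part of the cut, and the tree of that block is rooted next to it. Every other tree is rooted next to a largest bundle among its leaves. Choices left open are arbitrary. If $\alpha$ is closed, there is no $a_0$, and we make the cut at $b_0$ closed.

\begin{lemma}\label{lm:shape}
Suppose the passive bundle has at least four edges and both gates have mass at most $m$.
\begin{enumerate}[(i)]
\item After the exchange, the line of $\alpha$ and $\beta$ runs through a tower in the image at $a_0$ and a tower in the image at $b_0$. These towers, which may be empty, have a common bottom wire. No passive edge is light in them.
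\item If the overlap is empty, then $\alpha$ and $\beta$ simply trade places.
\item The new gates on the line have mass at most $m$. The new wires off the line have size at most $m+1$.
\item If $\alpha$ is a merge and $\beta$ is a cut, the image at $b_0$ has at most one gate. It is a merge whose light edges are the bundle between $a_1$ and $b_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The bond that contains the passive bundle is the root at both $a_0$ and $b_0$.

(ii) Each cap of $\alpha$ is a block of $H$, and so is a cap at $b_0$. If $\alpha$ is a merge, its light edges lie in a bond with poles $a_1,b_0$ and one virtual edge, which gives the same merge at $b_0$. The images at the side outputs contain no gates. The same holds for $\beta$. Here we ignore the replacement of wires of size at most two by stubs, since such wires impose nothing.

(iii) By (ii), we may assume that the overlap is nonempty. The non-passive edges at $b_0$ are the light edges of $\alpha$ outside the overlap and possibly one link. There are at most $m$ of them, which bounds the mass of each gate in that tower. The same holds at $a_0$. Every other new wire lies at or beyond an old or new side output, and these have degree at most $m+1$.

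(iv) The edges at $b_0$ form at most two bundles, and the link of $\alpha$ puts them in the same block.
\end{proof}

\paragraph{Two merges.}
Let $\alpha$ and $\beta$ be merges with light sets $X,Y$ and links $x,y$. Let $P=X\cap Y$, $Q=X\setminus Y$ and $R=Y\setminus X$ have sizes $p,q,r$. Suppose that $P$ and the passive bundle are nonempty. To \emph{merge $S$} means to apply a merge with light set $S$, whose link we denote by $\langle S\rangle$. If $|S|=1$, no gate is used and $\langle S\rangle$ is the element of $S$. Inspecting the four-vertex graph $H$ gives the images.
\begin{enumerate}[(M1)]
\item If $q,r\ge1$, then $H$ is $K_4$ with multiplied edges. The image at $b_0$ merges $Q$ and then $\{\langle Q\rangle,y\}$. The image at $a_1$ merges $P$ and then, unless $q=1$, merges $\{\langle P\rangle,x\}$. The images at $a_0$ and $b_1$ are symmetric.
\item If $q\ge1$ and $r=0$, the image at $b_0$ merges $Q\cup\{y\}$ and the image at $a_1$ merges $P$. There are no other gates. The case $q=0$, $r\ge1$ is symmetric.
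\item If $q=r=0$, the images contain no gates.
\end{enumerate}
If the passive bundle is a single edge, the last merges at $a_0$ and $b_0$ are absent.

\paragraph{Weights.}
A merge of mass $m$ has \emph{weight} $2m-3$. A cut with input set $A$ and largest part $B$ has \emph{weight} $\min\{|A\setminus B|,|A|-2\}$. The mass of a normal gate is at most twice its weight.

\begin{lemma}\label{lm:mergeweight}
In cases (M1)--(M3), the total weight of the merges does not increase. Their weight on the line decreases by at least $p$, unless $p=q=r=1$.
\end{lemma}
\begin{proof}
In (M1), let $e\in\{0,1,2\}$ count how many of $q,r$ equal $1$. The weight on the line goes from $4p+2q+2r-6$ to at most $2q+2r-4+e$. It thus decreases by at least $4p-2-e$, which is at least $p$ unless $p=1$ and $e=2$. The new weight off the line is at most $2(2p-2)+2-e=4p-2-e$.

In (M2) and (M3) we have $p\ge2$. The weight on the line decreases by at least $4p-5$ and $4p-6$, respectively. The new weight off the line is $2p-3$ and $0$.
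\end{proof}

\begin{lemma}\label{lm:cutweight}
No exchange increases the total weight of the cuts.
\end{lemma}
\begin{proof}
By symmetry, it suffices to charge the cuts created at the outputs of $\beta$ to $\alpha$. If $\alpha$ is a merge, then $H-b_j$ is connected for every $j$, so there are no such cuts.

Let $\alpha$ be a cut with input set $A$, and let its largest part $B$ go to output $a$. The new weights sum to at most $\sum_j\max\{\deg b_j-2,0\}\le|A|-2$. It remains to bound them by $|A\setminus B|=\sum_j s_j$, where $s_j$ is the number of edges of $A\setminus B$ at $b_j$.

The edges of $B$ at $b_j$ lie in one block. If $\beta$ is a cut, the new weight at $b_j$ is therefore at most $s_j$. The same holds if $\beta$ is a merge and $a$ is adjacent to both its outputs, since the link then lies in that block too. Otherwise $\beta$ is a merge, and $a$ is adjacent to one output $b_j$ but not to the other, $b_k$. The new weights are then at most $s_j+1$ at $b_j$ and at most $\deg b_k-2=s_k-1$ at $b_k$.
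\end{proof}

\section{Testing Clustered Planarity}\label{sec:test}

\Test\ (Algorithm \ref{alg:test}) performs exchanges until no gate is left. It keeps an upper bound $W$ on the wire sizes and reduces it by a constant factor in each round. The work of a round is divided into \emph{phases}. Before each phase we \emph{normalize}: we make every gate normal, and we test and delete the rings, rejecting if one fails the test of Observation \ref{obs:ring}.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{A clustered graph $(G,T)$ of size $n$.}
\KwOut{Whether $(G,T)$ is c-planar.}
Expand the pieces of the network of $(G,T)$; reject if one is not planar\;
$W\leftarrow n$\;
\While{$W\ge50$}{
  \Smooth\;
  \While{there is a bulky gate\label{ln:inner}}{
    \Advance; \Collide; \Smooth\;
  }
  $W\leftarrow\lfloor0.99W\rfloor$\label{ln:shrink}\;
}
\For{$s=49,48,\dots,4$\label{ln:small}}{
  Exchange the two gates at every peak of size $s$\;
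}
\Return whether the remaining network is satisfiable\label{ln:final}\;
\caption{\Test$(G,T)$}\label{alg:test}
\end{algorithm}

Let $W\ge50$. A wire is \emph{wide} if its size exceeds $0.99W$, and \emph{narrow} otherwise; we use the same words for its ports. A gate with a wide input is \emph{slim} if its mass, once it is made normal, is at most $0.4W$. Otherwise it is \emph{bulky}. Two outputs of a gate have total degree at most $W+2$, so at most one output is wide. The outputs of a bulky gate have degree less than $0.6W+1$, so they are all narrow.

It follows that the wide wires and their gates form paths and cycles, which we call \emph{corridors}. Bulky gates occur only at the ends of paths. By Lemma \ref{lm:expand}, an exchange creates wide wires only in the images at wide outputs. Hence an exchange never joins two corridors.

\paragraph{Flips.}
Suppose two towers begin at the same peak, and at least four elements of the peak are light in none of their gates. To \emph{flip} the towers, we exchange at peaks of the line between their bottom wires until none is left. By Lemma \ref{lm:shape}(i), the four elements are passive in every one of these exchanges. Lemma \ref{lm:flip} below fixes the order of the exchanges and shows that the process terminates.

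A peak is \emph{slim} if both its gates are slim. Its towers are the two maximal towers of slim gates that begin there. In each, the gates before the last have total mass at most $0.02W$, because they leave the wire wide. Thus at least $0.99W-2\cdot0.42W\ge4$ elements of the peak are never light, and the towers can be flipped.

\paragraph{The three procedures.}
\begin{description}
\item[\Smooth] repeats the following phase while there is a slim peak. Choose at least a third of the slim peaks so that towers of different chosen peaks have no common bottom wire. This is possible because each peak conflicts with at most two others. Flip the towers of each chosen peak. If the two towers have the same bottom wire and it is wide, they form a cyclic line, and the flip may turn that wire into a slim peak. In that case treat the new peak in the same way, within the same phase. We call these \emph{repeated flips}.
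\item[\Advance] is one phase. Consider each bulky gate $\alpha$ that shares a peak with a slim gate, and the maximal tower of slim gates that begins at this peak. If $\alpha$ is a cut, make it closed. Exchange $\alpha$ with the first gate of the tower. If the image at $b_0$ begins with a bulky gate of the same kind as $\alpha$, that gate becomes $\alpha$ and we continue until the tower is exhausted. Otherwise $\alpha$ has \emph{expired}, and we stop.
\item[\Collide] is one phase. Exchange every two bulky gates that share a peak.
\end{description}
In \Advance, a merge $\alpha$ has mass at most $W/2$ throughout, so the passive bundle has at least $0.09W\ge4$ edges.

\begin{lemma}\label{lm:smooth}
On a network with $g$ gates, \Smooth\ takes $O(\log g)$ phases. It creates no bulky gate.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:shape}(iii), the gates that a flip puts on the line have mass at most $0.4W$, and its new wires off the line are narrow. So no bulky gate arises, and a new slim peak can arise only at a wide bottom wire. Unless the two towers share that wire, its far port is unchanged during the phase, and by maximality it is not the input of a slim gate. If they do share it, the repeated flips occur at strictly smaller peaks and so come to an end. Each phase therefore removes at least a third of the slim peaks and leaves no new one.
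\end{proof}

\begin{lemma}\label{lm:round}
In each round, the loop of Line \ref{ln:inner} runs at most four times, and no wire is wide when Line \ref{ln:shrink} is reached.
\end{lemma}
\begin{proof}
Consider a corridor after \Smooth. A largest wire of the corridor is a peak, and no peak is slim. So the corridor is a path with a bulky gate at one or both ends. This proves the second claim.

Give the corridor a score of $2$ for each bulky cut and $1$ for each bulky merge. The score is at most $4$. Since corridors never join, it suffices to show that one iteration reduces the total score of what the corridor becomes.

While $\alpha$ is bulky its outputs are narrow. Hence an exchange in \Advance\ creates gates with wide inputs only in the image at $b_0$. These gates form a chain, each fed by a wide output of the previous one, so at most one of them is bulky. If $\alpha$ does not expire, the score is unchanged. If a cut expires, the bulky gate in the image, if any, is a merge. If a merge expires, there is no such gate: by Lemma \ref{lm:shape}(ii), Lemma \ref{lm:shape}(iv) and (M1)--(M3), every gate of the image after the first is binary. So expiry reduces the score.

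Suppose only one end of the corridor is bulky. As there is no slim peak, all its other gates form a single tower facing that end, and the bottom wire of this tower is narrow. The bulky gate must therefore expire.

Suppose both ends are bulky. The gates between them form two towers, possibly empty, with a common bottom wire, one facing each end. If neither bulky gate expires, they share a peak after \Advance, and \Collide\ exchanges them. All their outputs are narrow, so no bulky gate replaces them.
\end{proof}

\begin{theorem}\label{thm:correct}
\Test$(G,T)$ accepts if and only if $(G,T)$ is c-planar.
\end{theorem}
\begin{proof}
By Lemmas \ref{lm:cd}, \ref{lm:expand} and \ref{lm:exchange} and Observation \ref{obs:ring}, every rejection is correct, and the current network is always satisfiable exactly when $(G,T)$ is c-planar. By Lemma \ref{lm:round}, all wires have size less than $50$ when Line \ref{ln:small} is reached. If all wires have size at most $s$, where $s\ge4$, then a wire of size $s$ meets neither a stub nor an output. It is thus a peak or a ring, and exchanging at the peaks leaves only rings and smaller wires. At Line \ref{ln:final} there are no gates. Apart from rings, every wire joins two stubs and amounts to at most one equation. Solvability of the equations is tested by a graph search.
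\end{proof}

\section{Implementation}\label{sec:impl}

We store a network in space proportional to the total mass of its gates plus the total size of its seams. We then show how to perform an exchange and a flip in this representation. Equations are appended to a list that is read only at the end. A wire between two stubs is at once replaced by its equation, if any.

\paragraph{Strands.}
Edges from an input to a main output are not stored. A \emph{slot} is an end of any other edge of a piece, or an element of a stub. We maintain the invariant that \emph{every cyclic line contains a seam}. If we follow an element of a wire in both directions through the edges that are not stored, we therefore reach two slots. The path between them is a \emph{strand}, and it is stored as a pair of pointers between these slots. We also store which ports are wired together, and the slots at each side output, with their number and with pointers to their owner. When two gates with empty overlap trade places, no strand changes.

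A line can be scanned from an end or from a seam while keeping a list of the strands of the current wire. Each gate takes time proportional to its mass. The scan gives all wire sizes, and lets us insert a seam in any wire in time proportional to the size of that wire.

To normalize, we scan all lines. If a gate is not normal, its input has degree at most twice its mass, so we can afford to put seams on its wires and change its main output. We then splice out all seams but one on each cyclic line, and test the rings. Finally, we move each remaining seam to a smallest wire of its line. That wire joins two outputs, so no seam lies on a peak or inside a tower. Normalization takes time linear in the stored size, and increases the total size of the seams by at most a constant times the total mass.

\paragraph{Truncated bundles.}
A set of more than four parallel edges lies in a single bond, and the shape of the expansion is the same if we keep only four placeholders for it. Thus we can expand a graph without listing such a set. If a tree $S(v,D)$ is rooted next to the set, its merges have total mass at most twice the number of its other leaves.

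\begin{lemma}\label{lm:init}
The expanded network of $(G,T)$ can be built in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
For each internal node $\mu$ of $T$, call a child with the most descendants \emph{heavy}. The \emph{long} edges of $K_\mu$ are those that join the parent of $\mu$ to its heavy child. An edge of $G$ occurs in $K_\mu$ without being long only if its path in $T$ joins $\mu$ to a non-heavy child. This happens $O(\log n)$ times per edge, and the occurrences can be listed by jumping along heavy paths.

Scan each heavy path upwards, keeping a list of the edges of $G$ that use the current tree edge. Expand each skeleton with its long edges truncated, and treat them as the preferred bundle at both their ends. They are then light in no gate, so their strands simply continue. Put a seam on every bond wire except that of a bond with long edges. A cyclic line without a seam would now give a cycle in $T$, so the invariant holds.
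\end{proof}

\paragraph{The cost of an exchange.}
Let $L=\log n+2$ and $h(s)=s(3L-\log s)$, with $h(0)=0$. For $1\le s\le n$,
\begin{equation}\label{eq:h}
2L\le h(s)-h(s-1)\le3L.
\end{equation}
For a set of gates, let $\Lambda$ be the sum of $h(|B|)$ over all caps $B$ of its cuts. Let $\Phi$ be the weight of its merges plus $c\Lambda$, for a constant $c$ chosen below. Note that $\Phi$ is at least half the total mass.

An exchange is \emph{plain} if the overlap is empty, or if both gates are binary merges and the overlap is a single edge.

\begin{lemma}\label{lm:cost}
Consider an exchange that is not plain, in which either the passive bundle has at least four edges, or $\alpha$ is closed and $\beta$ is not. Let $\delta\Phi$ and $\delta\Lambda$ be the decreases of $\Phi$ and $\Lambda$ from $\{\alpha,\beta\}$ to the gates that replace them on the line. Then $\delta\Phi\ge1$ and $\delta\Lambda\ge0$. Given the overlap, the exchange takes $O(\delta\Phi)$ time, and it increases the total weight of the merges in the network by $O(\delta\Lambda)$.
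\end{lemma}
\begin{proof}
Let $p\ge1$ be the size of the overlap. A cap that misses the overlap is a block of $H$ and reappears unchanged in the image at the opposite main output. We reuse the record of the cut and leave such caps untouched. The rest of $H$ has size $O(p)$ once its bundles are truncated, and we expand it.

Put a seam on each bond wire whose poles are both side outputs. These seams have total size $O(p)$. A line through any other non-passive bond ends at a side output in the image at $a_0$ or $b_0$. So the invariant is preserved.

The images at the side outputs have total mass $O(p)$, and their bundles pass through them without being stored. Now consider a bundle between $a_i$ and $b_0$, with $i\ge1$. The bundles at $a_0$ are symmetric. There are three cases.
\begin{itemize}
\item If $\alpha$ is a merge, the bundle is light in the first merge at $b_0$, or has at most one edge. That merge inherits the slots of $\alpha$, and its mass is no larger.
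\item If $\alpha$ is a cut and the bundle is the one chosen as largest in a new cap, that cap inherits its slots. The tree of the cap is rooted next to the bundle, so its strands do not change.
\item Otherwise we rebuild the slots and strands of the bundle one by one.
\end{itemize}
Let $t$ be the total size of the bundles in the last case. The exchange takes $O(p+t)$ time and adds $O(p+t)$ to the weight of the merges. If $\alpha$ is closed and $b_0$ lies in only one block, we treat that block as a cap and keep its slots as a seam.

If both gates are merges, then $t=0$ and the claims follow from Lemma \ref{lm:mergeweight}. Otherwise we show that $\delta\Lambda\ge p+t$, which proves the lemma for a large enough $c$. The new caps of a cut $\alpha$ arise from the old ones in three steps.

First, the overlap and the bundles that enter the main block are deleted. By \eqref{eq:h}, each deleted edge lowers $\Lambda$ by at least $2L$. Second, the remaining bundles are united by blocks. An edge outside the chosen largest bundle sees the size of its cap at least double, which lowers $\Lambda$ by at least $1$. Third, the link of a merge $\beta$ may be added to a cap, or become a cap, raising $\Lambda$ by at most $3L$.

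The third step occurs only if $b_1$ has no edge to $a_0$, since otherwise the link lies on a triangle with a passive edge. All light edges of $\beta$ are then in the overlap. So $p\ge2$, and $2Lp-3L\ge p$. The same argument applies to $\beta$ if it is a cut, and the bound follows.
\end{proof}

\paragraph{The cost of a flip.}
Plain exchanges do not decrease $\Phi$, so we must avoid doing them one at a time.

\begin{lemma}\label{lm:flip}
Two towers with total potential $\Phi=n^{O(1)}$ can be flipped in $O(\Phi\log^2n)$ time.
\end{lemma}
\begin{proof}
Lay out the part of the line between the bottom wires from left to right. Call a gate on it a \emph{mover} if its input faces right, and a \emph{stander} otherwise. We must bring all movers to the right of all standers. The gates are kept in a list that supports insertions, deletions and order comparisons in constant amortized time \cite{DS}.

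We always work on the rightmost mover $\alpha$ that has not been retired, and we retire it once no stander lies to its right. Between $\alpha$ and the retired movers there are only standers. By Lemma \ref{lm:cost}, the exchanges that are not plain take $O(\Phi)$ time in all. In particular, they create $O(\Phi)$ gates and slots and change $O(\Phi)$ strands.

\emph{Nonbinary movers.} Suppose $\alpha$ is not a binary merge. We keep a priority queue of the strands that run from its input to a stander, ordered by the position of that stander. The minimum gives the first stander $\beta$ whose overlap with $\alpha$ is nonempty, and the entries for $\beta$ give that overlap. We move $\alpha$ next to $\beta$ by Lemma \ref{lm:shape}(ii) and perform the exchange, which is not plain. If the queue is empty, we move $\alpha$ past all standers and retire it.

The gate that inherits the slots of $\alpha$, if any, is the first gate of the image at $b_0$. It is thus the next mover to be processed, and it inherits the queue. Every other mover builds its queue when its turn comes. This takes $O(\Phi)$ queue operations in all.

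\emph{Two binary merges.} Read each wire of the line in the rotation of its left port. Number the light edges of each binary merge $\gamma$ by $0$ and $1$. Let $z(\gamma)=0$ if edge $0$ immediately precedes edge $1$, and $z(\gamma)=1$ if it immediately follows it. This value encodes the rotation of the side output. We make it a stub variable by breaking the side wire into two wires that end in stubs tied by an equation.

Suppose the overlap of binary merges $\alpha$ and $\beta$ is one element, which is edge $j$ of $\alpha$ and edge $i$ of $\beta$. This element lies between its two partners, so it precedes exactly one of them. That is,
\begin{equation}\label{eq:bit}
z(\beta)\oplus i=z(\alpha)\oplus j\oplus1.
\end{equation}
Up to renaming variables, (M1) now has the following effect. The gates trade places and keep their variables, and \eqref{eq:bit} is recorded. Edge $i$ of $\beta$ takes over the strand on the line that left the link of $\alpha$. Edge $j$ of $\alpha$ takes over the strand that left the link of $\beta$. A new strand joins the two links.

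\emph{Binary movers.} Let $F$ be the forest on the binary standers in which $\gamma'$ is the parent of $\gamma$ if the strand leaving the link of $\gamma$ along the line ends at $\gamma'$. A parent lies to the right of its children, of which it has at most two.

Let $\alpha$ be binary. For $j=0,1$, let $\pi_j$ be the path in $F$ from the stander at which the strand of edge $j$ ends to its root. This path is empty if the strand does not end at a binary stander. The \emph{exit} of $\pi_j$ is the strand that leaves the link of its root, or the strand of edge $j$ if $\pi_j$ is empty. Let $\tau$ be the leftmost stander that is common to $\pi_0$ and $\pi_1$ or at which an exit ends. If there is none, let $\tau$ be the position just after the last stander. Truncate both paths to their gates to the left of $\tau$, which makes them disjoint.

All exchanges that bring $\alpha$ up to $\tau$ are plain. By the preceding rule, their combined effect is as follows. The two paths are interleaved, in left-to-right order, into one path. Each gate $\gamma$ on it is entered at the same light edge $i(\gamma)$ as before. Apart from this, $O(1)$ strands change. Equation \eqref{eq:bit} is recorded for each gate of either path. We call this operation a \emph{zip}. It is followed by an exchange that is not plain or by the retirement of $\alpha$, so there are $O(\Phi)$ zips.

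\emph{Interleaving.} We store $F$ in link-cut trees \cite{ST}. In $O(\log n)$ amortized time we can link, cut, find a root or a nearest common ancestor, and find an edge of minimum cost on a path to a root. In the same time we can search such a path for its last node to the left of a given position. This suffices to find $\tau$. If the interleaved path consists of $k$ maximal runs taken alternately from $\pi_0$ and $\pi_1$, then $O(k+1)$ operations find the runs and relink them.

We bound the sum of these numbers $k$ as in \cite{FaT,GKSTW}. Standers never change their relative order, and new standers take the place of the one they replace. So we may, for the analysis, number all standers that ever exist by $1,\dots,O(\Phi)$, consistently with their order. The \emph{length} of an edge of $F$ is the difference between the numbers of its ends. Let $\Theta\ge0$ be the sum of the logarithms of the lengths.

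Let $d_1,\dots,d_{k-1}$ be the lengths of the new edges between consecutive runs. For $1\le s\le k-2$, the zip removes an edge from run $s$ to run $s+2$, of length at least $d_s+d_{s+1}$. Since
\[
\log(d_s+d_{s+1})\ge1+\tfrac12\log d_s+\tfrac12\log d_{s+1},
\]
the zip lowers $\Theta$ by at least $k-O(\log n)$. Initially $\Theta=O(\Phi\log n)$, and each of the $O(\Phi)$ other changes raises it by $O(\log n)$. Hence $F$ undergoes $O(\Phi\log n)$ changes in all.

\emph{Equations.} The equations \eqref{eq:bit} for a path $\gamma_1,\dots,\gamma_\ell$ are equivalent to those for $\gamma_1$ and $\gamma_2$ together with
\begin{equation}\label{eq:chain}
z(\gamma_s)\oplus i(\gamma_s)=z(\gamma_{s+1})\oplus i(\gamma_{s+1}),\qquad 2\le s<\ell.
\end{equation}
Equation \eqref{eq:chain} depends only on the edge of $F$ from $\gamma_{s-1}$ to $\gamma_s$ and on the strand leaving $\gamma_s$. We \emph{mark} that edge when we record the equation. New edges are unmarked, and whenever the strand leaving a binary stander changes, we unmark the edges from its children.

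Before interleaving, we record the first two equations of each path directly. We then list the unmarked edges between $\gamma_1$ and $\gamma_{\ell-1}$ by minimum-cost queries, record their equations, and mark them. The equations of the marked edges are already on the list. Each change to $F$ produces $O(1)$ unmarked edges, so $O(\Phi\log n)$ edges are listed in all. The flip thus takes $O(\Phi\log n)$ operations on the data structures.
\end{proof}

We can now add up the costs.

\begin{theorem}\label{thm:main}
\Test\ can be implemented to decide c-planarity deterministically in $O(n\log^9n)$ time.
\end{theorem}
\begin{proof}
We first complete the description of the phases. The wires of a bulky gate have size $O(W)$, which is within a constant factor of its mass, so a scan can list them. This lets us close the bulky cuts in \Advance. There we find each overlap by scanning the slim gate, keep the cap sizes in a heap to detect expiry, and apply Lemma \ref{lm:cost}. In \Collide\ we put seams on the wires at the outputs and perform each exchange explicitly in $O(W)$ time. Before a repeated flip, the seam of the line lies on the new peak. We push it through one of the two towers that make up the line, down to their common bottom wire, in time proportional to the mass of that tower.

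\emph{Cuts.} By Lemmas \ref{lm:init} and \ref{lm:cutweight}, the cuts always have total weight $O(n\log n)$. So at the start of each phase, even after the bulky cuts are closed, the whole network has $\Lambda=O(n\log^2n)$.

\emph{Merges.} Plain exchanges do not change the weight of the merges. The bounds of Lemma \ref{lm:cost} telescope along each flip, including its repeats, and along each advance. So a phase of \Smooth\ or \Advance\ adds $O(n\log^2n)$ to that weight. In \Collide, an exchange that involves a cut adds $O(W)$, which we charge to the mass of the cut. For two normal merges, each light set is at most half the peak, so the passive bundle is at least as large as the overlap. If the overlap is nonempty, Lemma \ref{lm:mergeweight} applies. If it is empty, the merges trade places, or they vanish if the passive bundle is empty too. In each case their weight does not increase.

After $t$ phases, therefore, the normalized network has mass $O((t+1)n\log^2n)$. It follows by induction, using Lemmas \ref{lm:smooth} and \ref{lm:round}, that the number of gates stays polynomial and that each of the $O(\log n)$ rounds has $O(\log n)$ phases. Hence the whole network has $\Phi=O(n\log^4n)$ at the start of every phase.

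\emph{Seams.} The gates and seams created in a phase, and in the normalization after it, have total mass and size $O(\Phi)$, again by telescoping. Over the whole execution, the seams created thus have total size $O(n\log^6n)$. Moving a seam never enlarges it.

\emph{Time.} Each normalization takes $O(n\log^6n)$ time. By Lemmas \ref{lm:cost} and \ref{lm:flip}, so does each phase, apart from its repeated flips. This is $O(n\log^8n)$ over all phases. If pushing a seam before a repeated flip shrinks it by $s$, the gates of its line have total mass at most $4s$. The push and the flip then take $O(s\log^3n)$ time. All repeated flips together therefore take $O(n\log^9n)$ time.

In Line \ref{ln:small}, all wires have constant size and can be stored explicitly. There are constantly many iterations, and each takes linear time and enlarges the network by at most a constant factor. Line \ref{ln:final} takes time linear in the size of the rings and the number of equations, which is bounded by the time already spent.
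\end{proof}

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:main} determines the time complexity of deciding clustered planarity up to a polylogarithmic factor. We have not tried to reduce the exponent or the constants, and we make no claim that the algorithm is practical. It remains open whether the general problem, like the case of connected clusters, can be solved in linear time.

\Test\ gives only a yes-or-no answer. A drawing that lists the order of the edges along every cluster boundary has size $\Omega(d)$, so it cannot always be written down in near-linear time. A natural next question is whether the exchanges can be undone quickly enough to produce a compact description of a drawing within the same bound.

\begin{thebibliography}{99}\small

\bibitem{BFR} T.~Bl\"asius, S.~D. Fink, and I.~Rutter. Synchronized planarity with applications to constrained planarity problems. \emph{ACM Trans. Algorithms}, 19(4), 2023. arXiv:2007.15362.

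\bibitem{BR} T.~Bl\"asius and I.~Rutter. A new perspective on clustered planarity as a combinatorial embedding problem. \emph{Theoret. Comput. Sci.}, 609, 2016.

\bibitem{BoL} K.~S. Booth and G.~S. Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. \emph{J. Comput. System Sci.}, 13(3), 1976.

\bibitem{BL} D.~Bryant and J.~Lagergren. Compatibility of unrooted phylogenetic trees is FPT. \emph{Theoret. Comput. Sci.}, 351, 2006.

\bibitem{Car} J.~Carmesin. Embedding simply connected 2-complexes in 3-space, V: A refined Kuratowski-type characterisation. Preprint, 2017.

\bibitem{CDFPP} P.~F. Cortese, G.~Di~Battista, F.~Frati, M.~Patrignani, and M.~Pizzonia. C-planarity of c-connected clustered graphs. \emph{J. Graph Algorithms Appl.}, 12(2), 2008.

\bibitem{Dah} E.~Dahlhaus. A linear time algorithm to recognize clustered planar graphs and its parallelization. In \emph{Proc. LATIN}, 1998.

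\bibitem{DF} Y.~Deng and D.~Fern\'andez-Baca. Fast compatibility testing for phylogenies with nested taxa. arXiv:1605.02045, 2016.

\bibitem{DT} G.~Di~Battista and R.~Tamassia. On-line planarity testing. \emph{SIAM J. Comput.}, 25(5), 1996.

\bibitem{DS} P.~F. Dietz and D.~D. Sleator. Two algorithms for maintaining order in a list. In \emph{Proc. STOC}, 1987.

\bibitem{ES} S.~Even and Y.~Shiloach. An on-line edge-deletion problem. \emph{J. ACM}, 28(1), 1981.

\bibitem{FaT} M.~Farach and M.~Thorup. String matching in Lempel--Ziv compressed strings. \emph{Algorithmica}, 20(4), 1998.

\bibitem{FCE} Q.-W. Feng, R.~F. Cohen, and P.~Eades. Planarity for clustered graphs. In \emph{Proc. ESA}, 1995.

\bibitem{FR} S.~D. Fink and I.~Rutter. Maintaining triconnected components under node expansion. In \emph{Proc. CIAC}, 2023.

\bibitem{FT} R.~Fulek and C.~D. T\'oth. Atomic embeddability, clustered planarity, and thickenability. \emph{J. ACM}, 69(2), 2022.

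\bibitem{GKSTW} L.~Georgiadis, H.~Kaplan, N.~Shafrir, R.~E. Tarjan, and R.~F. Werneck. Data structures for mergeable trees. \emph{ACM Trans. Algorithms}, 7(2), 2011.

\bibitem{GM} C.~Gutwenger and P.~Mutzel. A linear time implementation of SPQR-trees. In \emph{Proc. Graph Drawing}, 2000.

\bibitem{HT} J.~E. Hopcroft and R.~E. Tarjan. Dividing a graph into triconnected components. \emph{SIAM J. Comput.}, 2(3), 1973.

\bibitem{JLM} M.~J\"unger, S.~Leipert, and P.~Mutzel. Level planarity testing in linear time. In \emph{Proc. Graph Drawing}, 1998.

\bibitem{Laf} Y.~Lafont. Interaction nets. In \emph{Proc. POPL}, 1990.

\bibitem{Len} T.~Lengauer. Hierarchical planarity testing algorithms. \emph{J. ACM}, 36(3), 1989.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.}, 26(3), 1983.

\end{thebibliography}

\end{document}
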